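# Higher-derivative gauge fields of arbitrary order: counting constraints in the Faddeev–Jackiw formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many of Dirac's constraints the iterative Faddeev–Jackiw method finds, for local field theories as well as mechanical systems. Under the usual regularity conditions, the number of missed constraints is given exactly by ranks computed within the symplectic iteration. A lower bound holds without any rank condition on the iteration. We apply these results to gauge fields with any compact gauge algebra and any number of derivatives. For every nondegenerate Lagrangian the method gives all the constraints, and we obtain the brackets and the transition amplitude. For every ghost-free Lagrangian with nonzero Hessian in the highest derivatives, the method applied to the Ostrogradski form is incomplete. Poincaré-invariant examples of the failure are given at every order.

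## 1 Introduction

Faddeev and Jackiw (FJ) [1] proposed to read the constraints of a theory from the zero-modes of a two-form, as an alternative to Dirac's algorithm [2]. In the iterative version of Barcelos-Neto and Wotzasek [3], each constraint is returned to the kinetic term with a multiplier, and the search for zero-modes is repeated.

The relation between the two methods is partly understood. García and Pons [4] proved that the original FJ reduction gives Dirac's physical phase space. Rothe and Rothe [5] showed that the iteration can nevertheless miss constraints. Shirzad and Mojiri [6] proved that, for a single second-class chain, it stops just past the middle of the chain. They argued that it also fails when there are several chains. Recently Chan-López [7] computed the kernel of the iterated matrix and showed that it need not consist of gauge generators. These general analyses are formulated for finitely many degrees of freedom. We know of no formula for the number of constraints lost in an arbitrary system.

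Bufalo and Pimentel [8] applied the iteration to two gauge theories with second derivatives, Podolsky's electrodynamics and the Alekseev–Arbuzov–Baikov (AAB) Lagrangian. They recovered Dirac's constraints in both, and concluded that the method works for higher-derivative theories. They did not invert the non-Abelian matrix, and they left open whether the FJ path integral is consistent for gauge theories. A canonical quantization of higher-derivative Yang–Mills theory had been given earlier in [9], and the FJ measure was later discussed in [10]. A different class of higher-derivative theories consists of the degenerate ones, in which constraints remove the Ostrogradski ghosts [11].

Our aim is to find the range of validity of the conclusion of [8]. In Sect. 2 we count the missed constraints for any number of chains, including field theories whose brackets contain spatial differential operators (Theorems 1 and 2). In Sect. 3 we extend the agreement found in [8] to all nondegenerate gauge Lagrangians of all orders (Theorem 3). We then show that it fails for ghost-free ones (Theorem 4), give examples, and derive the transition amplitude from the FJ measure. Sect. 4 contains our final remarks.

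## 2 Constraint chains via the Faddeev–Jackiw formalism

### 2.1 The symplectic method and Dirac's algorithm

Consider canonical variables with Hamiltonian $H$ and primary constraints $\varphi$. In coordinates $\xi$ on the primary surface, the Lagrangian is

$$L=a_i(\xi)\dot\xi^i-V(\xi),\qquad f_{ij}=\partial_ia_j-\partial_ja_i .$$

Every first-order Lagrangian arises in this way, with $\varphi_i=p_i-a_i$. When constraints $\Omega_\alpha$ have been found, one adds $\dot\lambda^\alpha\Omega_\alpha$ to $L$. The two-form becomes

$$\begin{pmatrix} f&B\\-B^{T}&0\end{pmatrix},\qquad B_{i\alpha}=\partial_i\Omega_\alpha. \tag{2.1}$$

A zero-mode $(v,w)$ satisfies $B^Tv=0$ and $fv+Bw=0$. Thus $v$ is tangent to the current constraint surface and lies in the kernel of the two-form restricted to it. Equivalently, $v$ is the Hamiltonian vector of a combination $\psi$ of the known constraints whose brackets with *all* of them vanish weakly. The new constraint is $v\cdot\partial V=\{H,\psi\}$.

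Dirac's algorithm imposes the same condition whenever $\psi$ has weakly vanishing brackets with the *primary* constraints. This is the only difference between the methods [5,6]. A variable that drops out of the iterated Lagrangian will be kept and counted as a zero-mode. Discarding it, as in [8], does not change the constraints.

To count constraints in a field theory, we linearize about a solution. The Lagrangian, the solution and its multipliers are taken to be analytic on a small connected region. Spatial differential operators with coefficients meromorphic in $(t,\mathbf x)$ form a Noetherian domain, which has a skew field of fractions $\mathbb S$ [12]. The formal adjoint $\dagger$ and the time derivative of the coefficients extend to $\mathbb S$.

The linearization $d\psi$ of a local density is a row vector over $\mathbb S$. The *number of constraints per point* is the dimension of the left span of such rows. For matrices without spatial derivatives this is the ordinary rank. In mechanics, $\mathbb S$ is just the field of meromorphic functions of $t$.

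Let $J$ be the canonical Poisson matrix. Let $H_T''$ be the second variation of the total Hamiltonian, with the multipliers fixed at their values on the solution. For rows $u,v$ define

$$\{u,v\}=uJv^\dagger,\qquad Tu=\dot u+uJH_T''.$$

The bracket is nondegenerate and skew-Hermitian. Linearizing Hamilton's equations gives $d\{\psi,H_T\}=T\,d\psi$. Since $H_T''$ is self-adjoint and $J^\dagger=-J$, we have $\partial_t\{u,v\}=\{Tu,v\}+\{u,Tv\}$. Hence

$$T(cu)=\dot c\,u+c\,Tu,\qquad \{u,v\}=0\ \Rightarrow\ \{Tu,v\}=-\{u,Tv\}. \tag{2.2}$$

We write $\mathcal A^\perp$ for the orthogonal space of $\mathcal A$, and $\operatorname{rad}\mathcal A=\mathcal A\cap\mathcal A^\perp$. Let $\mathcal P$ be the span of the $d\varphi$. Starting from $\mathcal D_0=\mathcal F_0=\mathcal P$, the Dirac and FJ algorithms become

$$\mathcal D_{k+1}=\mathcal D_k+T(\mathcal D_k\cap\mathcal P^\perp),\qquad \mathcal F_{k+1}=\mathcal F_k+T(\operatorname{rad}\mathcal F_k). \tag{2.3}$$

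These are subspaces by (2.2). They stabilize at $\mathcal D_\infty$ and $\mathcal F_\infty$, and induction gives $\mathcal F_k\subset\mathcal D_k$.

We call a nonlinear algorithm *regular along the solution* if, at each step, the $d\psi$ span all of $\mathcal D_k\cap\mathcal P^\perp$, respectively $\operatorname{rad}\mathcal F_k$. Its linearized constraints then span the spaces (2.3), by induction. In mechanics, regularity follows from the usual assumptions of independent constraints and bracket matrices of constant rank. For quadratic Lagrangians it is automatic.

### 2.2 The number of missed constraints

Dirac's algorithm defines the integers

$$d_k=\dim\mathcal D_k-\dim\mathcal D_{k-1},\qquad e_k=\dim(\mathcal P\cap\mathcal D_k^\perp),$$

$$\sigma_m=e_{m-1}-e_m\ge0,\qquad \gamma_m=d_m-d_{m+1}-\sigma_m\quad(m\ge1),\qquad \gamma_0=e_0-d_1. \tag{2.4}$$

Of the $d_m$ constraints of level $m$, there are $\sigma_m$ that fix multipliers, $d_{m+1}$ that generate new constraints, and $\gamma_m$ that are preserved identically. In the language of [13], $\sigma_m$ and $\gamma_m$ count the second-class and first-class chains with $m$ members after the primary one. We use only the definitions (2.4), and assume no splitting into chains.

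The FJ iteration supplies three other integers:

- $z_l=\dim\operatorname{rad}\mathcal F_l$, the number of zero-modes after $l$ steps;
- $c_l=\dim\mathcal F_l-\dim\mathcal F_{l-1}$, the number of constraints found at step $l$;
- $h_l$, the rank of the form $\{Tr,r'\}$ on $\operatorname{rad}\mathcal F_{l-1}$. Up to sign, this form is the Hessian of $V$ along the zero-modes used at step $l$.

One FJ step amounts to declaring $\mathcal P'=\mathcal D_1$ primary. We compare Dirac's algorithm for $\mathcal P'$, denoted by primes, with the original one. Put

$$\mathcal R=\operatorname{rad}\mathcal P,\qquad \mathcal K=\mathcal P\cap\mathcal D_1^\perp\subset\mathcal R .$$

Two preliminary facts are needed. First, additivity of $T$ and induction give

$$\mathcal D_{k+1}=\mathcal P+T(\mathcal D_k\cap\mathcal P^\perp). \tag{2.5}$$

Second, (2.2) shows that $h(r,r')=\{Tr,r'\}$ is a Hermitian form on $\mathcal R$. Its kernel is $\mathcal K$, so its rank is $\sigma_1$. Suppose $u\in\mathcal P^\perp$ is orthogonal to $T\mathcal K$. The linear functional $r'\mapsto\{Tr',u\}$ on $\mathcal R$ vanishes on $\mathcal K$, so it equals $h(\cdot,r)$ for some $r$. Therefore

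$$u\in\mathcal P^\perp,\ \ u\perp T\mathcal K\quad\Longrightarrow\quad u-r\in\mathcal D_1^\perp\ \text{ for some } r\in\mathcal R. \tag{2.6}$$

**The constraint spaces.** We claim that

$$\mathcal D'_k=\mathcal D_{k+1}\cap\mathcal K^\perp. \tag{2.7}$$

This is clear for $k=0$. Assume it for some $k$. Since $\mathcal K\subset\mathcal D_1$, the primed version of (2.5) reads

$$\mathcal D'_{k+1}=\mathcal D_1+T(\mathcal D_{k+1}\cap\mathcal D_1^\perp).$$

For $u\in\mathcal P^\perp$, (2.2) shows that $Tu\perp\mathcal K$ if and only if $u\perp T\mathcal K$. As $T\mathcal K\subset\mathcal D_1$, we get $\mathcal D'_{k+1}\subset\mathcal D_{k+2}\cap\mathcal K^\perp$.

Conversely, by (2.5) an element of $\mathcal D_{k+2}\cap\mathcal K^\perp$ is $p+Tu$, with $p\in\mathcal P$ and $u\in\mathcal D_{k+1}\cap\mathcal P^\perp$. Because $p\perp\mathcal K$, we have $u\perp T\mathcal K$. With $r$ from (2.6), the element equals $(p+Tr)+T(u-r)$, which lies in $\mathcal D'_{k+1}$. This proves (2.7). In particular,

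$$\dim\mathcal D'_k=\dim\mathcal D_{k+1}-e_1+e_{k+1}. \tag{2.8}$$

**The undetermined multipliers.** For $r\in\mathcal R$ we have

$$r\perp\mathcal D_{j+1}\iff Tr\in\mathcal D_j^\perp+\mathcal P. \tag{2.9}$$

If $r\perp\mathcal D_j$, this follows from (2.2), (2.5) and $(\mathcal D_j\cap\mathcal P^\perp)^\perp=\mathcal D_j^\perp+\mathcal P$. Each side of (2.9) implies the same condition for smaller $j$, so the general case follows by induction from $r\perp\mathcal D_0$.

The map $r\mapsto Tr$ from $\mathcal R$ onto $\mathcal D_1/\mathcal P$ is linear, with kernel of dimension $\gamma_0$. Put $\mathcal X=\mathcal D_1\cap\mathcal D_{k+1}^\perp$. By (2.9), $\mathcal P\cap\mathcal D_{k+2}^\perp$ is the preimage of $(\mathcal X+\mathcal P)/\mathcal P$. Hence

$$e_{k+2}=\gamma_0+\dim\mathcal X-e_{k+1}.$$

By (2.7), $\mathcal D_1\cap(\mathcal D'_k)^\perp=\mathcal X+\mathcal K$, which has dimension $\dim\mathcal X+e_1-e_{k+1}$. Therefore

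$$e'_k=e_{k+2}+e_1-\gamma_0. \tag{2.10}$$

**The chain numbers.** Equation (2.8) gives $d'_k=d_{k+1}-\sigma_{k+1}$. Inserting this and (2.10) into (2.4), we find for $m\ge1$

$$\sigma'_m=\sigma_{m+2},\qquad \gamma'_m=\gamma_{m+1},\qquad e'_0=e_0+d_1-2\sigma_1-\sigma_2. \tag{2.11}$$

So one FJ step shortens each first-class chain by one member and each second-class chain by two. For the first step,

$$c_1=d_1=\sum_{m\ge1}(\gamma_m+\sigma_m),\qquad h_1=\sigma_1,\qquad z_0=e_0,\qquad z_1=e_0' .$$

Iterating (2.11) gives, for all $l\ge1$,

$$c_l=\sum_{m\ge l}\gamma_m+\sum_{m\ge2l-1}\sigma_m,\qquad h_l=\sigma_{2l-1},\qquad z_l-z_{l-1}=c_l-2\sigma_{2l-1}-\sigma_{2l}. \tag{2.12}$$

The total number of FJ constraints is thus $C=\sum_lc_l=\sum_m\big(m\gamma_m+\lceil m/2\rceil\sigma_m\big)$. Dirac's total is $\sum_kd_k=\sum_mm(\gamma_m+\sigma_m)$. Summing the last relation in (2.12) also gives

$$z_0+C-2h_1-z_\infty=\sum_{l\ge2}2\sigma_{2l-1}+\sum_{l\ge1}\sigma_{2l}.$$

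Finally, $\mathcal K$ is an isotropic subspace of $\mathcal D_\infty$, so (2.7) gives $\operatorname{rad}\mathcal D'_\infty=\operatorname{rad}\mathcal D_\infty+\mathcal K$. The radical gains $e_1-e_\infty$ dimensions, which by (2.8) is what the space loses. The sum $\dim\mathcal D_\infty+\dim\operatorname{rad}\mathcal D_\infty$ is therefore unchanged by each step. After the last step, Dirac's algorithm started from $\mathcal F_\infty$ returns $\mathcal F_\infty$ itself. We have proved the following.

**Theorem 1.** *Suppose both algorithms are regular along a solution.*

*(a) The number of Dirac constraints per point missed by the FJ iteration is*

$$\Delta=\sum_m\Big\lfloor\frac m2\Big\rfloor\sigma_m=\sum_{l\ge1}\Big[\,l\,(c_l-z_l+z_{l-1})-(l+1)h_l\Big]. \tag{2.13}$$

*(b) The FJ ranks determine all of Dirac's chain numbers, through (2.12) and $\gamma_0=z_0-c_1$.*

*(c) The FJ list is complete if and only if $z_\infty=z_0+C-2h_1$.*

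*(d) The number $z_\infty$ of final zero-modes exceeds the number of first-class constraints by exactly $\Delta$. The two methods count the same number of degrees of freedom.*

The last sentence agrees with [4]. For the particle on a sphere treated in [5,6], one has $c=(1,1)$, $z=(1,2,1)$ and $h=(0,1)$. Formula (2.13) gives $\Delta=1$, which is the constraint found missing there.

### 2.3 A bound for arbitrary iterations

If a bracket matrix drops in rank on the solution, the nonlinear zero-modes give only part of $\operatorname{rad}\mathcal F_k$. One may also choose to use only some of them. We therefore consider any sequence

$$\mathcal G_0=\mathcal P,\qquad \mathcal G_k=\mathcal G_{k-1}+\operatorname{span}\{T\psi_\alpha:\ \alpha\text{ of level }k\},\qquad \psi_\alpha\in\operatorname{rad}\mathcal G_{k-1}.$$

After discarding redundant ones, the $T\psi_\alpha$ of level $k$ are independent modulo $\mathcal G_{k-1}$. Let $C$ be their total number. By induction, $\mathcal G_k\subset\mathcal D_\infty$.

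Put $\mathcal Z=\operatorname{rad}\mathcal D_\infty$. The number of second-class constraints is $s=\dim\mathcal D_\infty-\dim\mathcal Z$. The number of primary second-class constraints is $s_1=\dim\mathcal P-e_\infty$.

Let $\Psi$ be the span of the $\psi_\alpha$. It is isotropic, because each $\psi_\alpha$ is orthogonal to all those of the same or lower level. For a combination with levels at most $k$, (2.2) gives

$$T\Big(\sum c^\alpha\psi_\alpha\Big)\equiv\sum_{\text{level }k}c^\alpha\,T\psi_\alpha \pmod{\mathcal G_{k-1}}. \tag{2.14}$$

Hence the $\psi_\alpha$ are independent, and $\dim\Psi=C$. By (2.14), $T$ also maps a basis of $\Psi\cap\mathcal Z$ in echelon form with respect to the levels to vectors independent modulo $\mathcal P$.

These vectors lie in $\mathcal Z+\mathcal P$. To see this, take $r\in\mathcal Z$ and $u\in\mathcal D_\infty\cap\mathcal P^\perp$. Both $Tr$ and $Tu$ belong to $\mathcal D_\infty$, so $\{Tr,u\}=-\{r,Tu\}=0$. Thus $Tr\in\mathcal D_\infty\cap(\mathcal D_\infty^\perp+\mathcal P)=\mathcal Z+\mathcal P$. It follows that

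$$\dim(\Psi\cap\mathcal Z)\le\dim\mathcal Z-e_\infty .$$

The image of $\Psi$ in the nondegenerate space $\mathcal D_\infty/\mathcal Z$ is isotropic, so its dimension is at most $s/2$. Therefore $C\le s/2+\dim\mathcal Z-e_\infty$. Since $\Delta=s+\dim\mathcal Z-\dim\mathcal P-C$, we obtain the following bound.

**Theorem 2.** *Suppose Dirac's algorithm is regular along a solution. Every FJ iteration, regular or not and with any choice of zero-modes, misses at least*

$$\Delta\ \ge\ \frac s2-s_1 \tag{2.15}$$

*constraints per point.*

## 3 Higher-derivative Yang–Mills theories of arbitrary order

Let the gauge algebra be compact, of dimension $N_g$, and let spacetime have dimension $d+1$. The field $A_i$ has $\mathcal N=dN_g$ components. We write $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$ and denote the field strength by $W_{\mu\nu}$. A dot between fields denotes the invariant scalar product, summed over spatial indices.

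Let $\mathcal L$ be any gauge-invariant function of $W_{\mu\nu}$ and its covariant derivatives up to order $n-1$, with $n\ge2$. Following the idea of generalized Ostrogradski coordinates [14], define

$$Q_0=(A_i),\qquad Q_1=(W_{0i})=\dot Q_0-DA_0,\qquad Q_{j+1}=\dot Q_j+[A_0,Q_j]\quad(j\ge1).$$

The identities $[D_0,D_i]=[W_{0i},\cdot\,]$ and $D_0W_{ij}=D_iW_{0j}-D_jW_{0i}$ express $\mathcal L$ through $Q_0,\dots,Q_n$ and their spatial derivatives. There is no explicit $A_0$, and $Q_n$ appears undifferentiated. Hence the Hessian

$$\mathcal H=\frac{\partial^2\mathcal L}{\partial Q_n\,\partial Q_n}$$

is an ordinary $\mathcal N\times\mathcal N$ matrix. We call $\mathcal L$ *nondegenerate* when $\mathcal H$ is invertible. The Podolsky and AAB theories have $n=2$ and $\mathcal H=-M^{-2}\mathbf 1$.

The Ostrogradski coordinates are $q_j=\partial_0^jA_i$ and $a_j=\partial_0^jA_0$, for $j<n$. The difference $Q_j-q_j$ involves only coordinates of lower order. So $(q,a)\mapsto(Q,a)$ is a local point transformation, with local inverse and unit Jacobian. It recombines the relations $\dot q_j=q_{j+1}$ and $\dot a_j=a_{j+1}$ triangularly. Absorbing this recombination in the momenta, the first-order Lagrangian density is

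$$P_0\cdot(\dot Q_0-Da_0-Q_1)+\sum_{j=1}^{n-1}P_j\cdot(\dot Q_j+[a_0,Q_j]-Q_{j+1})+\sum_{j=0}^{n-2}b_j\cdot(\dot a_j-a_{j+1})+\mathcal L. \tag{3.1}$$

The momentum $b_{n-1}$ conjugate to $a_{n-1}$ is a primary constraint.

### 3.1 Nondegenerate theories

We work on a region where $P_{n-1}=\partial\mathcal L/\partial Q_n$ can be solved for $Q_n$. The one-form of (3.1) is then canonical, and the potential is

$$V=H_0+\int\Big(\sum_{j=0}^{n-2}b_j\cdot a_{j+1}-a_0\cdot G\Big),\qquad H_0=\int\Big(\sum_{j=0}^{n-1}P_j\cdot Q_{j+1}-\mathcal L\Big),$$

$$G=D_iP_0^i+\sum_{j=1}^{n-1}[Q_{j,i},P_j^i]. \tag{3.2}$$

Let $\delta_\epsilon$ denote a time-independent gauge transformation. It acts by $\delta_\epsilon Q_0=D\epsilon$, and by $\delta_\epsilon Y=[Y,\epsilon]$ on the other $Q_j$ and on all $P_j$. Then $\{\,\cdot\,,\int\epsilon\cdot G\}=-\delta_\epsilon$, and $H_0(Q,P)$ is invariant.

After $k\le n-1$ steps, the FJ constraints are $b_{n-2}=\dots=b_{n-1-k}=0$. Indeed, on this surface the zero-modes are the shifts of $a_{n-1-k},\dots,a_{n-1}$. Only the first of these gives a new condition. It is $b_{n-2-k}=0$ for $k\le n-2$, and $G=0$ for $k=n-1$.

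Hamilton's equations give

$$\dot b_j=-b_{j-1}\quad(1\le j\le n-1),\qquad \dot b_0=G,\qquad \dot G=[G,a_0].$$

Dirac's algorithm therefore yields the same constraints in the same order, and then stops. They are first class. Since $\mathcal F_k\subset\mathcal D_k$ holds equally for the nonlinear constraints, the FJ iteration also stops.

For $n=2$, in the notation of [8], the transformation is

$$P_1=\phi,\qquad P_0=\pi+[A_0,\phi],\qquad b_0=\pi_0-D_k\phi^k .$$

The conditions $b_0=0$ and $G=0$ are then the two constraints of that paper.

We now impose $a_j=0$ and $\chi\equiv\Lambda\,\partial_iA_i=0$. Here $\Lambda$ is an invertible field-independent operator, for instance $1-M^{-2}\nabla^2$. Assume that the Faddeev–Popov operator $\mathcal M=\partial_iD_i$ is invertible. In the matrix (2.1), the $(a,b)$ variables form a separate block of determinant one. The remaining block has as Schur complement the bracket matrix of $(G,\chi)$. As $\{\chi,\chi\}=0$, the final matrix $f_{\rm fin}$ satisfies

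$$(\det f_{\rm fin})^{1/2}=\det(\Lambda\mathcal M), \tag{3.3}$$

up to sign. The $(Q,P)$ block of its inverse is the Dirac bracket for $(G,\chi)$.

To evaluate this bracket, associate with a functional $F$ the parameter

$$\epsilon_F=\mathcal M^{-1}\partial_i\frac{\delta F}{\delta P_0^i}.$$

Then $F+\int\epsilon_F\cdot G$ commutes weakly with $\chi$. Because $\{\chi,\chi\}=0$, the Dirac bracket of two such functionals equals their Poisson bracket. Hence

$$\{F,F'\}^\star=\{F,F'\}-\delta_{\epsilon_{F'}}F+\delta_{\epsilon_F}F'. \tag{3.4}$$

For $P_0(v)=\int v\cdot P_0$ one has $\epsilon_v=\mathcal M^{-1}\partial_iv_i$. With $Y$ any of the $Q_j$ or $P_j$ with $j\ge1$, the nonzero brackets are

$$\begin{aligned}
\{A_i,P_0(v)\}^\star&=v_i-D_i\epsilon_v, &\qquad \{Y,P_0(v)\}^\star&=-[Y,\epsilon_v],\\
\{P_0(u),P_0(v)\}^\star&=\int\big(v\cdot[P_0,\epsilon_u]-u\cdot[P_0,\epsilon_v]\big), & \{Q_j,P_j\}^\star&=\mathbf 1\quad(j\ge1).
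\end{aligned} \tag{3.5}$$

**Theorem 3.** *For every nondegenerate gauge-invariant Lagrangian, of any order $n$ and in any dimension, the FJ iteration stops after $n$ steps. It gives exactly Dirac's constraints $b_{n-2},\dots,b_0,G$. In the gauge above, the final matrix is invertible wherever $\mathcal M$ is, and the brackets are (3.5).*

In the Abelian case with $n=2$, (3.5) reduces to the brackets of [8]. For the AAB Lagrangian it gives the brackets not computed there.

### 3.2 Degenerate theories

Let $\mathcal H$ have constant rank $\rho$. The primary constraints of (3.1) are $b_{n-1}$ and $\mathcal N-\rho$ others. The former is first class, since it generates the gauge transformations for which only the $n$-th time derivative of the parameter is nonzero at the given instant. Thus

$$s_1\le\mathcal N-\rho .$$

By Theorem 3, a nondegenerate theory has $n\mathcal N-N_g$ degrees of freedom per point, whereas Yang–Mills theory has $\mathcal N-N_g$. We call a theory *ghost-free* if second-class constraints remove the excess, that is, if

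$$s\ge2(n-1)\mathcal N .$$

This holds whenever the theory has no more degrees of freedom than Yang–Mills theory and has only the $(n+1)N_g$ first-class constraints of the gauge symmetry. Inserting the two inequalities in (2.15) gives the following.

**Theorem 4.** *Consider a ghost-free theory for which Dirac's algorithm is regular. Every FJ iteration of its Ostrogradski form misses at least $(n-2)\mathcal N+\rho$ constraints per point. In particular, it is incomplete whenever $\mathcal H\ne0$ or $n\ge3$.*

The next two examples are nonlinear and Poincaré invariant. We check them directly, without using Sect. 2. In both, $X=-\frac14W_{\mu\nu}\cdot W^{\mu\nu}$.

**Any gauge algebra, order $n\ge3$.** Let $\mathcal N\ge2$, $r=n-1$ and $\kappa\neq0$, and take

$$\mathcal L=X+\frac\kappa2\,\partial_{\mu_1}\!\cdots\partial_{\mu_r}X\;\partial^{\mu_1}\!\cdots\partial^{\mu_r}X. \tag{3.6}$$

Where $Q_1\neq0$, write $Q_1=R\,\hat u(\theta)$. Here $\hat u$ is a unit vector in $\mathbb R^{\mathcal N}$, parametrized by $\mathcal N-1$ angles $\theta$, and $R^2=2X+\frac12W_{ij}\cdot W_{ij}$.

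A second triangular point transformation replaces $Q_1,\dots,Q_r$ by $X_j=\partial_0^jX$ and $\theta_j=\partial_0^j\theta$, for $j<r$. Call their momenta $\varpi_j$ and $\tau_j$. The new primary constraints are $\tau_{r-1}=0$, and

$$V=H_X(X_j,\varpi_j)+\int\Big(R\,P_0\cdot\hat u(\theta_0)+\sum_{j=0}^{r-2}\tau_j\cdot\theta_{j+1}+\sum_{j=0}^{n-2}b_j\cdot a_{j+1}-a_0\cdot D_iP_0^i\Big).$$

Here $H_X$ is the Ostrogradski Hamiltonian of (3.6), regarded as a nondegenerate scalar theory.

Besides the $b_j$ and the Gauss law, the iteration finds $\tau_{r-2},\dots,\tau_0$ in turn. It then finds $\hat u(\theta_0)=\pm P_0/|P_0|$, on the region $P_0\ne0$. The restricted Lagrangian no longer contains $\theta_1,\dots,\theta_{r-1}$. No later constraint can involve them, and they remain zero-modes.

The equations of motion, however, state that $\theta_j=\partial_0^j\theta_0$. They also express the time derivatives of $A_i,P_0,X_j,\varpi_j$ through these same variables and $a_0$. Each $\theta_j$ is therefore a definite local function of the other phase-space variables. With these relations Dirac's algorithm closes, the next condition fixing the multiplier of $\tau_{r-1}$. The iteration has missed

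$$\Delta=(n-2)(\mathcal N-1)$$

constraints per point. The second-class constraints are the $\tau_j$ and the equations for the $\theta_j$. So $s=2(n-1)(\mathcal N-1)$ and $s_1=\mathcal N-1$, and the bound (2.15) is attained.

**A ghost-free theory of order $n=2$.** Let $d=3$. Add an Abelian field $C_\mu$ with strength $F_{\mu\nu}$, put $Y=\kappa\,W_{\mu\nu}\cdot\widetilde W^{\mu\nu}$, and take

$$\mathcal L=X-\frac14\big(F_{\mu\nu}+\partial_\mu X\partial_\nu Y-\partial_\nu X\partial_\mu Y\big)^2. \tag{3.7}$$

The invertible redefinition $C_\mu\to C_\mu-X\partial_\mu Y$ turns (3.7) into the sum of the Maxwell and Yang–Mills Lagrangians. There are thus no ghosts.

We work where the non-Abelian electric and magnetic fields are linearly independent and $\nabla X\times\nabla Y\ne0$. There $\rho=2$, and $X,Y$ can serve as two of the coordinates of $W_{0i}$, with momenta $\varpi_X,\varpi_Y$. Decompose the Abelian electric field as

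$$\mathbf e=\mathbf e_\perp+\alpha\nabla Y-\beta\nabla X,$$

with $\mathbf e_\perp$ orthogonal to both gradients. The momentum of $\mathbf e$ is a primary constraint, so $\alpha$ and $\beta$ do not occur in the one-form.

The velocities enter through $\frac12(\mathbf e+\dot X\nabla Y-\dot Y\nabla X)^2$. After the Legendre transformation, $\alpha$ and $\beta$ appear in the potential density only as

$$\alpha\,(\boldsymbol\pi\cdot\nabla Y-\varpi_X)-\beta\,(\boldsymbol\pi\cdot\nabla X+\varpi_Y),$$

where $\boldsymbol\pi$ is conjugate to $C_i$. The first step sets both coefficients to zero, and $\alpha,\beta$ drop out. The iteration thus leaves two components of the gauge-invariant electric field arbitrary.

In fact they are fixed by the field equation $\boldsymbol\pi=\mathbf e+\dot X\nabla Y-\dot Y\nabla X$, in which $\dot X$ and $\dot Y$ are given by the Yang–Mills equations. These two constraints are missed, in agreement with Theorem 4.

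### 3.3 Transition amplitude via the FJ measure

We return to nondegenerate theories. The manipulations in this subsection are formal, in the sense usual for functional integrals, and constant factors are dropped.

The FJ amplitude uses the final iterated Lagrangian with the measure $(\det f_{\rm fin})^{1/2}$ [10]. Integrating over the $\dot\lambda$ imposes the constraints and gauge conditions. With (3.3),

$$\mathcal Z=\int DQ\,DP\;\delta(G)\,\delta(\chi)\det(\Lambda\mathcal M)\,\exp i\!\int\! dt\Big(\int\sum_jP_j\cdot\dot Q_j-H_0\Big).$$

Represent $\delta(G)$ by an integral over $A_0$. Suppose also that $\mathcal L$ is quadratic in $Q_n$, with arbitrary dependence on the other variables. The Legendre transformation is then undone by a Gaussian integral over $Q_n$, with the factor

$$\mu[A]=\prod_x|\det\mathcal H(x)|^{1/2}.$$

The exponent becomes (3.1) without the $b_j$ terms. Integration over the $P_j$ imposes the definitions of $Q_1,\dots,Q_n$. These are triangular with unit Jacobian, so

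$$\mathcal Z=\int DA_\mu\;\mu[A]\,\delta(\chi)\det(\Lambda\mathcal M)\,e^{\,i\int\mathcal L}.$$

Gauge transformations act on $\mathcal H$ by orthogonal conjugation, so $\mu$ is invariant. The Faddeev–Popov change of gauge therefore applies. For any invertible operator $K(\square)$ it gives

$$\mathcal Z=\int DA\,D\bar c\,Dc\;\mu[A]\exp i\!\int\Big\{\mathcal L-\frac1{2\xi}\big(K\,\partial^\mu A_\mu\big)^2+i\,\partial_\mu\bar c\cdot K\,D^\mu c\Big\}. \tag{3.8}$$

For the AAB Lagrangian $\mu$ is constant. With $K=1+M^{-2}\square$, (3.8) is the amplitude that [8] obtained by the Batalin–Fradkin–Vilkovisky method. It has the Faddeev–Popov form found canonically in [9]. The FJ measure thus reproduces it and extends it to all orders.

## 4 Concluding remarks

The agreement between the FJ and Dirac methods found in [8] holds for all nondegenerate gauge Lagrangians, at every order. It does not hold for higher-derivative theories in general. Removing Ostrogradski ghosts requires long second-class chains, and the iteration finds only the first half of each.

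In the regular case, the number of degrees of freedom is still correct. What fails is the list of constraints and the reading of the final zero-modes as gauge freedom. Fixing a gauge for these spurious modes can contradict the field equations, as (3.7) shows. The equality $z_\infty=z_0+C-2h_1$ detects the problem without a separate Dirac analysis, and (2.13) gives its size.

Our counts are local and per point, so they ignore boundary modes and Gribov copies. They also refer to a given first-order form. Theorem 4 concerns the standard Ostrogradski form used in [8], and a field redefinition adapted to a particular theory may shorten its chains. Theorems 1 and 2 use no property of gauge fields, so they also apply to local Hamiltonian formulations of higher-derivative gravity.
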